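# The Robertson–Wilf–Zeilberger continued fraction, one letter at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robertson, Wilf and Zeilberger found a continued fraction that counts 132-avoiding permutations by length and number of 123 patterns. We prove it by putting one new letter at the front of a permutation. This gives a linear three-term recurrence, and the fraction follows by division. The proof uses no block decomposition, no extra variable, no bijection with paths or trees, and no cited result.

## 1. The theorem and its known proofs

A *123 pattern* in a permutation $\pi$ is a triple of positions $i<j<l$ with $\pi(i)<\pi(j)<\pi(l)$. A *132 pattern* is such a triple with $\pi(i)<\pi(l)<\pi(j)$. Call $\pi$ an *avoider* if it has no 132 pattern. The empty permutation is an avoider. Let $f_r(n)$ be the number of avoiders of length $n$ with exactly $r$ patterns 123.

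**Theorem** (Robertson, Wilf and Zeilberger [8, Theorem 1]). *Put $x_k=zq^{\binom k2}$ for $k\ge0$, so that $x_0,x_1,x_2,\ldots$ are $z,\ z,\ zq,\ zq^3,\ zq^6,\ldots$. Then, as formal power series,*

$$
\sum_{r,n\ge0}f_r(n)z^nq^r=\cfrac{1}{1-\cfrac{x_0}{1-\cfrac{x_1}{1-\cfrac{x_2}{1-\cdots}}}}\,.
$$

The earlier proofs known to me follow two routes, both surveyed in [7, §3].

**Splitting at the largest letter.** The original proof [8] writes an avoider as $\pi_1\,n\,\pi_2$ and introduces a third variable $t$ to count rising pairs. It derives and iterates the functional equation

$$P(q,z,t)=1+zP(q,zt,tq)\,P(q,z,t).$$

Mansour and Vainshtein [6] extended this argument to increasing patterns of any fixed length. Brändén, Claesson and Steingrímsson [1] treated all lengths at once.

**Passing to another Catalan family.** Jani and Rieper [4] give a bijection between avoiders and ordered trees, and count the trees by levels. Krattenthaler [5] gives an equivalent bijection with Dyck paths and applies Flajolet's continued fraction theorem [3].

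**What is new.** The contribution of this note is the proof. It obtains the linear recurrence (2) below directly from the definition of the two patterns, and this one step replaces the combinatorial work of either route. I have not found this proof in the literature. The classical ideas it draws on are credited in Section 4.

## 2. The proof

Give an avoider of length $n$ with $r$ patterns 123 the weight $z^nq^r$. Its *top run* is its longest subsequence of the form $j,j+1,\ldots,n$. For example, the top run of $342516$ is $3456$. The empty permutation has a top run of length $0$.

Let $S_k$ be the total weight of the avoiders whose top run has length at least $k$. These are the avoiders of length at least $k$ whose $k$ largest letters appear in increasing order. We want $S_0$. Only the empty permutation is counted by $S_0$ and not by $S_1$, so

$$
S_0-S_1=1. \tag{1}
$$

Every nonempty permutation arises in exactly one way as follows: take a permutation $\sigma$, put in front a new letter that is smaller than exactly $k$ letters of $\sigma$ (where $0\le k\le|\sigma|$), and relabel. With any two of these $k$ letters, the new letter forms a 123 if they increase and a 132 if they decrease. It lies in no other 123 or 132. So the result is an avoider if and only if $\sigma$ is counted by $S_k$, and in that case the weight is multiplied by $zq^{\binom k2}=x_k$.

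The top run of the resulting avoider has length exactly $k+1$. It contains the new letter and the $k$ larger ones, and it cannot be longer because nothing precedes the new letter. The avoiders with top run of length exactly $k+1$ therefore have total weight

$$
S_{k+1}-S_{k+2}=x_kS_k\qquad(k\ge0). \tag{2}
$$

Equations (1) and (2) rearrange to

$$
S_0=\frac1{1-S_1/S_0},\qquad
\frac{S_{k+1}}{S_k}=\frac{x_k}{1-S_{k+2}/S_{k+1}}.
$$

Substituting the second equation into the first for $k=0,1,2,\ldots$ gives the continued fraction.

It remains to make the routine check that the divisions and the limit are valid. Work with power series in $z$ over the field $\mathbb Q(q)$. The lowest term of $S_k$ comes from $12\cdots k$ and has degree $k$, so each $S_{k+1}/S_k$ is a power series divisible by $z$. For $u$ and $v$ divisible by $z$,

$$\frac1{1-u}-\frac1{1-v}=\frac{u-v}{(1-u)(1-v)}$$

is a multiple of $u-v$. Hence an error gains a factor $z$ at each numerator $x_k$. Replacing $S_{m+1}/S_m$ by $0$ after $m$ substitutions thus changes the value by a multiple of $z^{m+1}$, and the truncated fractions converge coefficientwise to $S_0$. $\blacksquare$

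## 3. An example and the known refinements

**Example.** Take $k=2$. The avoiders of length 3 counted by $S_2$ are $123$, $213$ and $231$, with total weight $(q+2)z^3$. Putting in front a letter smaller than exactly two of their letters gives $2134$, $2314$ and $2341$. These are the avoiders of length 4 with top run $234$. Their total weight is $(q^2+2q)z^4$, which is $x_2=zq$ times the previous total.

**All increasing patterns at once.** Let $\iota_j(\pi)$ be the number of increasing subsequences of length $j$ in $\pi$, and let $q_2,q_3,\ldots$ be indeterminates. The new letter in Section 2 begins exactly $\binom{k}{j-1}$ increasing subsequences of length $j$. So the same proof, over the field $\mathbb Q(q_2,q_3,\ldots)$, shows that

$$
\sum_{\pi\text{ avoider}}z^{|\pi|}\prod_{j\ge2}q_j^{\iota_j(\pi)}
$$

equals the continued fraction of the theorem with numerators

$$
x_k=z\prod_{j=2}^{k+1}q_j^{\binom{k}{j-1}}.
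$$

This is the expansion of [1]. Setting all but one of the $q_j$ equal to 1 gives the extension in [4, 5, 6]. Setting $q_2=t$, $q_3=q$ and the rest equal to 1 gives the three-variable fraction of [8], with numerators $zt^kq^{\binom k2}$.

## 4. Comparison and credit

Every proof ends by unrolling a recursion into a fraction, either explicitly or inside Flajolet's theorem. The formal limit in the last paragraph of Section 2 is therefore common to all of them. They differ in the work needed to reach the recursion.

| | Splitting [8] | Paths or trees [4, 5] | This proof |
|---|---|---|---|
| Structure of avoiders | Block decomposition and its converse | A map to paths or trees, shown to be well defined and bijective | The definition, applied to the first letter |
| Bookkeeping | Length, rising pairs and 123 patterns across two blocks, with a third variable | 123 patterns translated into heights or levels | One index $k$ and one factor $x_k$ |
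| Enumeration | A nonlinear equation with substituted arguments | A separate theorem on weighted paths or trees | The linear recurrence (2) |
| Source of $\binom k2$ | Iterating $(z,t)\mapsto(zt,tq)$ | Choosing two letters, carried through the bijection | Choosing two of $k$ letters |

Both earlier routes cut an object (a permutation, path or tree) into independent pieces and multiply their generating functions. The present proof needs no such decomposition. It does not even use the standard fact that the letters to the left of $n$ in an avoider exceed those to its right. A single look at the triples containing the first letter both decides avoidance and counts the 123 patterns.

Three known ideas lie behind the proof.

- Growing restricted permutations one letter at a time while tracking a label is West's method of generating trees [10]. Without weights, the insertion in Section 2 gives the usual Catalan generating tree. Chow and West [2] used this tree, up to symmetry, together with transfer matrices and determinant recurrences, to count avoiders with no increasing subsequence of a given length.
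- Counting increasing patterns by their first letter, which gives a binomial coefficient, appears in [5, Lemma Φ and (3.2)] and, in terms of trees, in [4].
- Passing from a three-term recurrence to a continued fraction by taking ratios goes back to Euler and Gauss. Sokal [9] gives the history and an interpretation based on Flajolet's work.

The observation that joins them is that one should count avoiders whose top run has length *at least* $k$. The insertion rule is then itself a recurrence of the Euler–Gauss form.
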